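# Connected Components and Spanning Forests in Linear Work and Log-Diameter Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized ARBITRARY CRCW PRAM algorithm that computes the connected components and a rooted spanning forest of a graph in $O(\log d+\log\log_{m/n}n)$ time and $O(m+n)$ work, with high probability. Here $d$ is the largest diameter of a component, and it need not be known. The best previous linear-work bound, due to Farhadi, Liu and Shi, was $O(\log(1/\lambda)+\log\log n)$, where $\lambda$ is the smallest spectral gap of a component. Our time bound was previously known only with superlinear work, and only for components. For spanning forests it also improves the best known bound in the Massively Parallel Computation (MPC) model.

## 1. Introduction

Let $G$ be an undirected multigraph with $n$ vertices and $m$ edges. Let $d$ be the largest diameter, and $\lambda$ the smallest normalized spectral gap, of a component of $G$. Logarithms are to base 2. Put
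$$\kappa=2+\frac{\log n}{\log(2+m/n)} .$$
Thus $\log\kappa$ is the quantity usually written $\log\log_{m/n}n$. It is always $O(\log\log n)$, and it is $O(1)$ when $m\ge n^{1+\Omega(1)}$.

### Previous results

To our knowledge, the best previous randomized CRCW PRAM bounds are those in the first four rows below.

| Source | Output | Time | Work |
|---|---|---|---|
| Gazit [11]; Halperin, Zwick [14] | components; spanning forest | $O(\log n)$ | $O(m+n)$ |
| Liu, Tarjan, Zhong [16] | components | $O(\log d+\log\kappa)$ | $O((m+n)\cdot\text{time})$ |
| Liu, Tarjan, Zhong [16] | spanning forest | $O(\log d\cdot\log\kappa)$ | $O((m+n)\cdot\text{time})$ |
| Farhadi, Liu, Shi [9] | components | $O(\log(1/\lambda)+\log\log n)$ | $O(m+n)$ |
| **This paper** | components and rooted spanning forest | $O(\log d+\log\kappa)$ | $O(m+n)$ |

For sparse graphs, the bounds of [16] hold only with probability $1-1/\mathrm{polylog}\,n$.

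In the stronger MPC model, with strongly sublinear local memory and linear total memory, Andoni et al. [2] compute a rooted spanning forest in $O(\min\{\log d\cdot\log\kappa,\log n\})$ rounds. Behnezhad et al. [4] compute components in $O(\log d+\log\kappa)$ rounds, and Coy and Czumaj [8] derandomized that result.

### New result

**Theorem 1.** For every constant $c>0$ there is a randomized ARBITRARY CRCW PRAM algorithm with the following guarantee. Given $G$, and no information about $d$, with probability at least $1-(m+n)^{-c}$ it labels the connected components and outputs a rooted spanning forest of depth $((d+1)\kappa)^{O(1)}$, using
$$O(\log(d+1)+\log\kappa)\ \text{ time}\qquad\text{and}\qquad O(m+n)\ \text{ work and space.}$$

The theorem has three consequences.

1. **It strictly strengthens the main theorem of [9].** The standard inequality $d=O(\lambda^{-1}\log n)$, valid for $m\le n^{O(1)}$ and also used in [9], recovers that theorem. The improvement can be large. On a complete binary tree, the bound of [9] is $\Theta(\log n)$ and ours is $O(\log\log n)$. On two equal cliques joined by an edge, theirs is $\Theta(\log n)$ and ours is $O(1)$.

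2. **It gives a rooted spanning forest in $O(\log(d+1)+\log\kappa)$ MPC rounds.** The total memory is linear and the local memory is $(m+n)^{\varepsilon}$, for any fixed $\varepsilon>0$. This holds because a PRAM step can be simulated in $O(1)$ rounds [13].

3. **Its time is $O(\log d)$ whenever $d\ge(\log n)^{\Omega(1)}$.** This matches the $\Omega(\log d)$ lower bound of [4, 8], which assumes the 1-vs-2 cycles conjecture. The work is optimal unconditionally.

We do not remove the additive term $\log\kappa$ for sparse graphs of very small diameter. To our knowledge, that question is open for general graphs even in MPC; see [3] for forests.

### Approach

Sampling edges can greatly increase the diameter [9, Appendix B], which is why [9] works with the spectral gap. We instead repair the sample. For all but a few edges of $G$, the two ends are at distance $O(\kappa)$ in a random sample $H$. We identify the few exceptions by running a distance-shrinking process on $H$ for $O(\log\kappa)$ rounds and then making one dictionary query per edge of $G$. Adding them to $H$ gives a sparse spanner of stretch $\kappa^{O(1)}$.

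On this spanner we can afford to run the shrinking process to completion. We then obtain a spanning forest by pulling a height function back through the process, in constant time per round.

The shrinking process is a variant of the level-based algorithms of [2, 4, 16]. The sampling lemma is that of Karger, Klein and Tarjan [15], with the greedy spanner [1] in place of a spanning forest. Spanners of stretch $k^{O(1)}$ were previously built in $O(\log k)$ MPC rounds by a different method [5], whose PRAM version loses a factor $\log^*n$ in time.

## 2. Conventions

**Model.** Words have $\Theta(\log(m+n))$ bits. Arithmetic, shifts and drawing a random word take unit time. Write conflicts may be resolved by an adversary who knows all earlier random choices.

Each step uses processors $1,\dots,p$ for a globally known $p$, and the work is the sum of these numbers. Idle processors are therefore charged. In particular, Theorem 1 gives time $O((m+n)/P+\log(d+1)+\log\kappa)$ on any number $P$ of processors.

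**Graphs.** Write $[U]=\{0,\dots,U-1\}$. Edges are stored in an array whose entries may be blank, loops or repetitions. An entry derived from an input edge keeps the index of that edge. We write $u\simeq v$ if $u$ and $v$ are equal or adjacent, and $\mathcal N[v]=\{u:u\simeq v\}$. A vertex is not its own neighbor.

**Probability.** Let $N$ be the least power of two with $N\ge m+n$, and pad the input edge array to length $N$. We assume that $N$ exceeds a suitable constant, since smaller inputs can be solved sequentially.

Let $\Lambda$ be the least power of two with $\Lambda\ge c'\log N$, where $c'=c'(c)$ is a large constant. The abbreviation *w.h.p.* means with failure probability $N^{O(1)}e^{-\Omega(\Lambda)}$, where the implied constants are absolute. We use polynomially many such events, so for large $c'$ they all hold with probability at least $1-N^{-c}$.

We use the following form of the Chernoff bound twice: a sum of independent indicators with mean at most 4 is w.h.p. at most $\Lambda$.

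**Parameters.** Call the input *dense* if $N/n\ge\Lambda^{42}$, and *sparse* otherwise. In the dense case, let $B$ be the largest power of 4 with $B^3\le N/n$. In the sparse case, let $B=\Lambda^{14}$. Set
$$M=N/B,\qquad \nu=N/B^3 .$$
In the dense case $n\le\nu$. In both cases
$$B\ge\Lambda^{14},\qquad M\ge N^{2/3},\qquad \log_B N\le5\kappa. \tag{1}$$
For the last inequality, note that $N/n<B^4$. Hence $2+m/n\le B^5$, and $\log_BN\le4+\log_Bn\le5\kappa$.

By (1), work $O(M\Lambda^{13})$ is $O(N)$. In the sparse case, (1) also gives
$$\log\log N=O(\log\kappa). \tag{2}$$
All these parameters are powers of two. They can be found in constant time by trying all exponents in parallel.

## 3. Four tools

**Lemma 2 (sampling).** Consider a graph with an edge array of length $\sigma$. Let $1\le k\le\infty$ and $K\ge\Lambda$. Suppose that every simple graph on the same vertices with no cycle of length at most $k+1$ has at most $K$ edges.

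Let $H$ consist of $s$ entries drawn uniformly and independently. Call an edge entry $uv$ *far* if $H$ has no $u$–$v$ path of length at most $k$. Then w.h.p. at most $2K\sigma/s$ entries are far.

*Proof.* Put $\varepsilon=2K/s$; we may assume $\varepsilon<1$. Reveal the samples one at a time. Call a step *successful* if its sample is far with respect to the earlier samples.

The successful samples form a simple graph. This graph has no cycle of length at most $k+1$, because the last edge of such a cycle would not have been far. So at most $K$ steps succeed.

Let $X_i=1$ if step $i$ succeeds, or if at most $\varepsilon\sigma$ entries are far just before it. Otherwise let $X_i=0$. Conditioned on any history, $X_i=1$ with probability at least $\varepsilon$. So $\sum X_i$ stochastically dominates a binomial variable of mean $2K$.

The set of far entries only shrinks. If more than $\varepsilon\sigma$ entries are far at the end, then $\sum X_i$ equals the number of successes, so it is at most $K$. By the Chernoff bound, this has probability at most $e^{-K/4}$. ∎

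The next lemma combines row displacement [17] with two-level hashing [10].

**Lemma 3 (dictionary).** Let $U\le N^2$. Consider an array of length $U$ whose non-blank entries are pairs in $[U]^2$. In $O(1)$ time and $O(U\Lambda^3)$ work one can w.h.p. build a structure with which a single processor decides, exactly and in $O(1)$ time, whether a given pair occurs in the array.

*Proof.* Choose independent uniform shifts $\pi(x)\in[U]$. Assign the pair $(x,y)$ to bucket $(\pi(x)+y)\bmod U$. The bucket and $x$ together determine $y$.

Each $x$ contributes at most one distinct pair to a fixed bucket. These contributions are independent and have total mean at most 1. So w.h.p. every bucket has at most $\Lambda$ distinct pairs.

Choose $\Lambda$ independent random functions $\rho_i:[U]\to[\Lambda^2]$, and give every bucket $\Lambda$ tables of $\Lambda^2$ cells. For all $i$ in parallel, each entry $(x,y)$ writes $x$ into cell $\rho_i(x)$ of table $i$ of its bucket. It then reads the cell, and flags the table if it sees a different value.

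The tables of a bucket are flagged independently, each with probability at most $\binom\Lambda2/\Lambda^2<1/2$. So w.h.p. every bucket has an unflagged table, and it selects one by a concurrent write. A query $(x,y)$ computes its bucket and checks whether cell $\rho_i(x)$ of the selected table $i$ contains $x$. ∎

The prefix test below is familiar from simulations between CRCW models [6].

**Lemma 4 (minima).** Let $\sqrt N\le U\le N$. Consider an array of at most $U$ pairs $(x,y)$, with $x\in[U]$ and $y\in[N^{11}]$. In $O(1)$ time and $O(U\Lambda^4)$ work one can w.h.p. find, for each $x$, the least $y$ paired with it.

*Proof.* Split each $y$ into $O(1)$ digits of $\lfloor\log U\rfloor$ bits. Process the digits starting from the most significant. Each time, discard the entries whose digit is not least among the remaining entries with the same $x$.

To process one digit, put into a dictionary all pairs $(x,p)$ in which $p$ is a nonempty binary prefix of the digit of a remaining entry $(x,y)$. A prefix is encoded, with a leading 1, as an integer below $2U$. So Lemma 3 applies with size $U\Lambda$. An entry must be discarded exactly when its digit has a prefix $p1$ such that $(x,p0)$ is in the dictionary. All these tests run in parallel. ∎

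**Lemma 5 (gathering).** Suppose at most $4M$ entries of an array of length $N$ are marked. In $O(1)$ time and $O(N)$ work one can w.h.p. produce an array of length $4M\Lambda^4$ whose non-blank entries are exactly the marked entries, possibly repeated.

*Proof.* View the array as $B$ rows of length $M$, and rotate each row by an independent uniform amount. The number of marks in a column is a sum of independent indicators with mean at most 4. So w.h.p. every column has at most $\Lambda$ marks.

Index the cells of a column by $[\sqrt B]^2$. By concurrent writes, compute bit vectors for the sets $X$ and $Y$ of first and second coordinates of its marked cells.

Each element of $X$ writes itself into an independent random cell in each of $\Lambda$ tables of size $2\Lambda$. In each table, it is alone in its cell with probability at least $1/2$. So w.h.p. these $2\Lambda^2$ cells list all of $X$. List $Y$ in the same way.

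For each of the $4\Lambda^4$ pairs of list cells, output the entry with those coordinates if it exists and is marked. The work per column is $O(B+\sqrt B\Lambda+\Lambda^4)=O(B)$. ∎

## 4. Shrinking distances

Call a graph *small* if its vertex set is $[\nu]$ and its edge array has length at most $M\Lambda^5$. This section defines a process on small graphs.

### Levels

Define
$$\beta_0=\log B,\qquad\beta_{\ell+1}=\beta_\ell+\lfloor\beta_\ell/2\rfloor,\qquad a_\ell=\max\{1,M/2^{\beta_\ell}\}.$$
Let $L$ be the least index with $a_L=1$. Since $\beta_{\ell+1}\ge\frac43\beta_\ell$, we have $L=O(\log\log_BN)$, which is $O(\log\kappa)$ by (1). These numbers are computed once, in $O(L)$ time.

For $0\le\ell\le L$, put $\theta_\ell=\Lambda^2a_\ell/a_{\ell+1}$. Then
$$a_\ell\theta_\ell^2\le M\Lambda^4. \tag{3}$$
For $\ell<L$ this follows from $a_\ell=M/2^{\beta_\ell}$ and $a_\ell/a_{\ell+1}\le2^{\beta_\ell/2}$. For $\ell=L$ the left side equals $\Lambda^4$.

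A *name of level* $\ell$ is a triple $(\ell,r,i)$ with $r\in[\Lambda]$ and $i\in[a_\ell]$. So there are $\Lambda a_\ell$ names of level $\ell$. Since $(L+1)\Lambda a_0\le M$, names can be encoded in mixed radix as elements of $[M]$.

The vertices of the current graph are always names, and $\ell(v)$ denotes the level of $v$. Initially, vertex $i$ has the name $(0,0,i)$. This is possible because $\nu\le a_0$.

### One round

Round $r$, for $1\le r\le2\log N$, performs four operations.

1. **Hook.** Every vertex $v$ chooses a vertex $h(v)\in\mathcal N[v]$ of maximum level. The new vertex set is the image of $h$, and every edge $uv$ becomes $h(u)h(v)$. The map $h$ is applied just once and need not be idempotent.

2. **Connect.** Every vertex of level $\ell$ has $\Lambda$ empty tables of $4\theta_\ell$ cells. Every vertex $y$ of level $\ell$ draws independent uniform indices $\rho_1(y),\dots,\rho_\Lambda(y)\in[4\theta_\ell]$. For each $i$ and each neighbor $x$ of the same level, $y$ is written into cell $\rho_i(y)$ of table $i$ of $x$. An edge is then added between every two vertices that appear in a common table.

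3. **Promote.** For every $\ell<L$ and $i\in[a_{\ell+1}]$, the unused name $(\ell+1,r,i)$ picks an independent uniform name of level $\ell$. Simultaneously, every current vertex that was picked is renamed to one of the names that picked it.

4. **Hook** again.

Promote is an isomorphism, because each new name picks only one old name. No operation maps a vertex to one of lower level.

**Cost.** Connect reserves one edge entry for each ordered pair of cells of each table of each name. By (3), it appends at most
$$\sum_{\ell=0}^L\Lambda a_\ell\cdot\Lambda\cdot16\theta_\ell^2\le16(L+1)M\Lambda^6\le M\Lambda^7$$
entries. There are fewer than $\Lambda$ rounds, so the edge array always has length at most $M\Lambda^8$.

Reserve $16M\Lambda^6$ positions for each level. All addresses are then computed from names by arithmetic, and no dynamic processor allocation is needed. The tables are filled by $O(\Lambda)$ processors per edge entry.

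For Hook, give each vertex $v$ one cell per level, and write every member of $\mathcal N[v]$ into the cell of its level. Then $(L+1)^2$ processors find the highest nonempty cell in constant time.

Thus a round takes $O(1)$ time and $O(M\Lambda^9)$ work. We store all intermediate graphs.

### Analysis

Call $\Gamma'$ a *reduction* of $\Gamma$ if $V(\Gamma')\subseteq V(\Gamma)$ and the following two conditions hold:

- There is a surjection $g:V(\Gamma)\to V(\Gamma')$ that preserves $\simeq$ and satisfies $g(v)\in\mathcal N_\Gamma[v]$ for all $v$.
- The ends of every edge of $\Gamma'$ are at distance at most 3 in $\Gamma$.

Hook is a reduction with $g=h$, and Connect is a reduction with $g$ the identity. Every reduction satisfies
$$\operatorname{dist}_{\Gamma'}(g(u),g(v))\le\operatorname{dist}_\Gamma(u,v)\le3\operatorname{dist}_{\Gamma'}(g(u),g(v))+2 .$$
In particular, each component of $\Gamma$ contains exactly one component of $\Gamma'$.

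Let $\Gamma_t$ be the graph after $t$ rounds, and let $\phi_t:V(\Gamma_0)\to V(\Gamma_t)$ be the composite map. This map is onto and induces a bijection on components. A round consists of three reductions and an isomorphism, so
$$\operatorname{dist}_{\Gamma_0}(u,v)+1\le27^t\bigl(\operatorname{dist}_{\Gamma_t}(\phi_t(u),\phi_t(v))+1\bigr). \tag{4}$$

**Lemma 6.** Let $f$ be the vertex map of one round. W.h.p., every vertex $v$ at the start of the round satisfies at least one of the following:

- $\ell(f(v))>\ell(v)$;
- for all $u,w\in\mathcal N[v]$, we have $f(u)\simeq f(w)$ at the end of the round.

*Proof.* Condition on the map $h$ of the first Hook and on the resulting graph $\Gamma'$. For a vertex $x$ of $\Gamma'$ of level $\ell$, let $S(x)$ be the set of its level-$\ell$ neighbors in $\Gamma'$. W.h.p. the following two statements hold for all $x$.

(a) *If $|S(x)|\le\theta_\ell$, then $S(x)\cup\{x\}$ is a clique after Connect.* Fix two members of $S(x)$. In any one table of $x$, each of them shares its cell with another member with probability at most $1/4$. So both appear in that table with probability at least $1/2$. The probability that they appear together in no table is at most $2^{-\Lambda}$.

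(b) *If $|S(x)|>\theta_\ell$, then some member of $S(x)$ is promoted.* There are only $\Lambda\le\theta_L$ names of level $L$, so $\ell<L$. The probability that no member is picked is
$$\Bigl(1-\frac{|S(x)|}{\Lambda a_\ell}\Bigr)^{a_{\ell+1}}\le\exp\Bigl(-\frac{\theta_\ell a_{\ell+1}}{\Lambda a_\ell}\Bigr)=e^{-\Lambda}.$$

Now suppose that $\ell(f(v))=\ell(v)=\ell$, and put $x=h(v)$. Then $x$ has level $\ell$, is not promoted, and has no neighbor of higher level during the second Hook. Hence every neighbor of $x$ in $\Gamma'$ has level at most $\ell$, and no member of $S(x)$ is promoted. By (b), $|S(x)|\le\theta_\ell$. By (a), $S(x)\cup\{x\}$ becomes a clique.

Let $u\in\mathcal N[v]$. Then $h(u)\simeq x$ in $\Gamma'$. Also $\ell(h(u))\ge\ell$, because $v\in\mathcal N[u]$. So $h(u)\in S(x)\cup\{x\}$. The remaining operations preserve $\simeq$, and the second alternative follows. ∎

**Lemma 7.** W.h.p., for all $t\le2\log N$ and all $u,v$ with $\operatorname{dist}_{\Gamma_0}(u,v)\le2^{t-L}$, we have $\phi_t(u)\simeq\phi_t(v)$ in $\Gamma_t$.

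*Proof.* Assume that Lemma 6 holds in every round. Give a sequence $v_0\simeq v_1\simeq\dots\simeq v_k$ the weight
$$\sum_{0<i<k}2^{-\ell(v_i)}.$$
We show that after one round there is such a sequence from $f(v_0)$ to $f(v_k)$ of at most half the weight.

Call an interior position $i$ *stuck* if $\ell(f(v_i))=\ell(v_i)$. Delete either all odd stuck positions or all even stuck positions, whichever have the larger total weight. Apply $f$ to the remaining vertices.

No two deleted positions are consecutive. So by Lemma 6, consecutive terms of the new sequence are related by $\simeq$. At least half of the stuck weight has been deleted. Every interior position that is not stuck has lost at least half of its weight. This proves the claim.

A shortest $u$–$v$ path in $\Gamma_0$ has weight less than $2^{t-L}$. After $t$ rounds we therefore have a sequence from $\phi_t(u)$ to $\phi_t(v)$ of weight less than $2^{-L}$. Every interior position has weight at least $2^{-L}$, so there are no interior positions. ∎

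## 5. Components and a rooted forest of a small graph

A *height function* of a graph is a map $\delta$ from its vertices to the nonnegative integers with two properties:

- it has exactly one zero in each component;
- every vertex of positive height has a neighbor of smaller height.

If every vertex of positive height selects an edge to such a neighbor, the selected edges form a rooted spanning forest of depth at most $\max\delta$.

**Lemma 8.** Let $\Gamma'$ be a reduction of $\Gamma$, and let $\delta'$ be a height function of $\Gamma'$. Then
$$\delta(v)=\min\{3\delta'(x)+\operatorname{dist}_\Gamma(x,v):x\in V(\Gamma'),\ \operatorname{dist}_\Gamma(x,v)\le2\}$$
is a height function of $\Gamma$, and $\max\delta+1\le3(\max\delta'+1)$.

*Proof.* Taking $x=g(v)$ shows that $\delta(v)$ is defined and at most $3\max\delta'+1$. The zeros of $\delta$ are exactly the zeros of $\delta'$, so each component of $\Gamma$ has exactly one.

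Let $\delta(v)>0$, and let $x$ attain the minimum. If $x\ne v$, the next vertex on a shortest path from $v$ to $x$ has smaller height.

If $x=v$, then $\delta(v)=3\delta'(v)>0$. So $v$ has a neighbor $y$ in $\Gamma'$ with $\delta'(y)\le\delta'(v)-1$. We have $1\le\operatorname{dist}_\Gamma(v,y)\le3$. The next vertex $u$ on a shortest path from $v$ to $y$ in $\Gamma$ is within distance 2 of $y$. Therefore
$$\delta(u)\le3\delta'(y)+2<3\delta'(v)=\delta(v).\qquad∎$$

**Proposition 9.** Let $\Gamma_0$ be a small graph whose components have diameter at most $D$, where $D$ is unknown. W.h.p. its components, and a rooted spanning forest of depth $((D+1)\kappa)^{O(1)}$, can be computed in $O(\log(D+1)+\log\kappa)$ time and $O(N)$ work.

*Proof.* Run the rounds of Section 4, and after each round perform the following constant-time test. Call a vertex a *leader* if it has no neighbor with a smaller name. Every vertex $v$ selects a leader in $\mathcal N[v]$, if there is one. The test succeeds if every vertex has selected a leader and the two ends of every edge have selected the same one.

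The test succeeds whenever all components are cliques. We may assume $D<N$. By Lemma 7, w.h.p. the first success occurs in a round
$$t\le\lceil\log(D+1)\rceil+L\le2\log N .$$
Stop at that round. All vertices in a component of $\Gamma_t$ have then selected the same leader, which lies in that component. Labeling each $v\in V(\Gamma_0)$ with the leader selected by $\phi_t(v)$ gives the components of $\Gamma_0$.

Give the selected leaders height 0, and all other vertices of $\Gamma_t$ height 1. This is a height function. Undo the operations in reverse order, carrying heights across each Promote and applying Lemma 8 to each Hook and Connect. The result is a height function of $\Gamma_0$ with maximum less than $2\cdot27^t=((D+1)\kappa)^{O(1)}$. It yields the forest.

One application of Lemma 8 is computed as follows. Start with the value $3\delta'$ on $V(\Gamma')$ and no value elsewhere. Then, twice, replace the value of each vertex by the minimum of its own value and one plus the values of its neighbors.

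All values are $O(27^{2\log N})$, and hence below $N^{11}$. So Lemma 4, with $U=O(M\Lambda^8)$, performs each replacement in $O(1)$ time and $O(M\Lambda^{12})$ work. In total we use $O(t+L)$ time and $O(M\Lambda^{13})=O(N)$ work. ∎

## 6. A spanner in linear work

**Proposition 10.** Let $G_1$ have vertex set $[\nu]$ and an edge array of length $N$. In $O(\log\kappa)$ time and $O(N)$ work one can w.h.p. compute a small subgraph $G_2\subseteq G_1$ such that, for all $u,v$,
$$\operatorname{dist}_{G_2}(u,v)\le\kappa^{O(1)}\operatorname{dist}_{G_1}(u,v).$$

*Proof.* Put $j=\lceil\log_BN\rceil$, $k=2j-1$ and $T=\lceil\log k\rceil+L$. By (1), $T=O(\log\kappa)$. The algorithm is as follows.

1. Draw $M$ entries of the edge array uniformly and independently. They form a small graph $H$ on $[\nu]$.
2. Run $T$ rounds of Section 4 on $\Gamma_0=H$, obtaining $\Gamma_T$ and $\phi_T$.
3. Store the edges of $\Gamma_T$, in both orientations, in a dictionary (Lemma 3).
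4. Mark every edge entry $uv$ of $G_1$ for which $\phi_T(u)\not\simeq\phi_T(v)$.
5. Gather the marked entries (Lemma 5), and let $G_2$ be their union with $H$.

*Size.* We use the standard girth bound (see [1]): a simple graph on $\nu$ vertices with no cycle of length at most $2j$ has at most $\nu^{1+1/j}+\nu$ edges. Since $\nu^{1/j}\le B$, Lemma 2 applies with $K=2\nu B$. So w.h.p. the number of entries $uv$ with $\operatorname{dist}_H(u,v)>k$ is at most
$$2KN/M=4\nu B^2=4M .$$
By Lemma 7 and $k\le2^{T-L}$, w.h.p. only such entries are marked. Thus Lemma 5 applies, and the edge array of $G_2$ has length $M+4M\Lambda^4\le M\Lambda^5$.

*Stretch.* Every marked edge belongs to $G_2$. By (4), the ends of every unmarked edge are at distance less than $2\cdot27^T=\kappa^{O(1)}$ in $H\subseteq G_2$.

*Cost.* Steps 1–3 take $O(T)$ time and $O(M\Lambda^{11})$ work. Step 4 makes one dictionary query per entry. So Steps 4 and 5 take $O(1)$ time and $O(N)$ work. ∎

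## 7. Reducing the number of vertices

Propositions 9 and 10 already prove Theorem 1 for dense inputs. For sparse inputs we first contract the graph to $\nu$ vertices. A reduction of this kind is Stage 1 of [9], which builds on [11]. We give a separate proof that accounts for processor allocation, using a truncated sample-and-filter recursion in the style of [7, 15].

We use one published subroutine.

**Approximate compaction** (Goodrich [12]; see also [9, Lemma 4.2]). Given an array of length $\sigma$ with at most $k\le\sigma$ distinguished entries, these entries can be mapped one-to-one into an array of length $2k$. This takes $O(\log^*\sigma)$ time and $O(\sigma)$ work, and fails with probability $2^{-\Omega(\sigma^{1/25})}$.

We apply it only with $\sigma\ge\sqrt N$, so it succeeds w.h.p.

A graph has *size* $\sigma$ if its vertices lie in $[\sigma]$ and its edge array has length $\sigma$. A vertex is *live* if it is incident with an edge that is not a loop. A *contraction procedure* finds a forest $F$ in its input graph $\Gamma$, and gives each vertex a representative of its $F$-component. This defines the contracted graph $\Gamma/F$.

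When we compact the live vertices, we blank all loops and set the other vertices aside. These other vertices are finished components of the graph being processed. Renaming the edges, and later translating a result back, takes constant time and work linear in the size.

### Mating

The following variant of random mating gives a high-probability guarantee in a single step. Steps with this guarantee also appear in [4, 9].

In a *mating step*, every live vertex $v$ selects an incident non-loop edge, whose other end we call $p(v)$. Every live vertex then flips a fair coin. A live vertex $v$ *attaches* to $p(v)$ if either

- $v$ is not in the image of $p$, or
- $v$ flipped tails and $p(v)$ flipped heads.

We contract the edges selected by the attaching vertices.

**Lemma 11.** The attachments form rooted trees of depth at most 2. Hence a mating step on a graph of size $\sigma$ takes $O(1)$ time and $O(\sigma)$ work. After $r\le N$ steps, w.h.p. at most $\max\{(47/48)^r\sigma,\Lambda\}$ vertices are live.

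*Proof.* Suppose $u$ attaches to $v$ and $v$ attaches to $w$. Then $v$ is in the image of $p$, so $w$ flipped heads. Since $w$ is also in the image, $w$ does not attach. This rules out both cycles and chains of three attachments.

Suppose $\alpha\ge\Lambda$ vertices are live. If the image of $p$ has at most $\alpha/2$ elements, then at least $\alpha/2$ vertices attach.

Otherwise, fix one arc $v\to p(v)$ into each element of the image. Each of these arcs meets at most two others, so at least $\alpha/6$ of them are vertex-disjoint. Each of those independently receives the coins (tails, heads) with probability $1/4$. So w.h.p. at least $\alpha/48$ vertices attach.

The number of live vertices drops by at least the number of attachments, and it never increases. ∎

### Sample and filter

**Lemma 12.** Let $\sqrt N\le\nu'\le s\le\sigma\le N$ and $s^2\ge4\nu'\sigma$. Let $\mathcal A$ be a contraction procedure that w.h.p. leaves at most $\alpha$ live vertices on any graph of size $s$.

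Then a graph $\Gamma$ on $[\nu']$ with an edge array of length $\sigma$ can w.h.p. be contracted to at most $2\alpha$ live vertices. This takes two successive calls to $\mathcal A$, plus $O(\log^*N)$ time and $O(\sigma)$ work.

*Proof.* Let $H$ be a sample of $s$ entries, drawn uniformly and independently. Apply $\mathcal A$ to $H$, obtaining a forest $F_1$. Let $A$ be the set of live vertices of $H/F_1$. Let $H'$ consist of the non-loop edges of $\Gamma/F_1$ that have an end outside $A$.

A vertex outside $A$ represents an entire component of $H$. So every edge of $H'$ joins two different components of $H$. By Lemma 2 with $k=\infty$ and $K=\nu'$, w.h.p. $H'$ has at most $2\nu'\sigma/s\le s/2$ entries. Compact them into an array of length $s$ and apply $\mathcal A$, obtaining a forest $F_2$ in $\Gamma/F_1$.

The set $F_1\cup F_2$ is a forest of $\Gamma$. Consider a live vertex of $\Gamma/(F_1\cup F_2)$ and a non-loop edge $e$ incident with it. If $e\in H'$, the vertex is live in $H'/F_2$. Otherwise both ends of $e$ were in $A$, so the vertex is the image of a member of $A$. Each case accounts for at most $\alpha$ vertices. ∎

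Let $\tau$ be the least power of 4 with $\tau\ge\log\log N$.

**Proposition 13.** In the sparse case, one can w.h.p. find a forest $F_0$ of $G$, and rename the live vertices of $G/F_0$ into $[\nu]$, in $O(\tau)$ time and $O(N)$ work. Every path in $F_0$ has $\kappa^{O(1)}$ vertices.

*Proof.* We first define procedures $\mathcal A_i$ that leave at most $\sigma/16^i$ live vertices on a graph of size $\sigma$. The procedure $\mathcal A_0$ does nothing. For $i\ge1$, the procedure $\mathcal A_i$ has two steps.

1. Perform a constant number of mating steps, leaving at most $\sigma/2^{13}$ live vertices. Compact these into $[\nu']$, where $\nu'=\sigma/2^{12}$.
2. Apply Lemma 12 with $s=\sigma/32$ and $\mathcal A=\mathcal A_{i-1}$. Here $s^2=4\nu'\sigma$, as required.

At most $2(\sigma/32)/16^{i-1}=\sigma/16^i$ live vertices remain. The work and time satisfy
$$W_i(\sigma)=2W_{i-1}(\sigma/32)+O(\sigma),\qquad T_i=2T_{i-1}+O(\log^*N).$$
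Hence $W_i(\sigma)=O(\sigma)$ and $T_i=O(2^i\log^*N)$.

Apply $\mathcal A_i$ to $G$, with $\sigma=N$ and $4^i=\tau$. All sizes in the recursion are $\Omega(N/\tau^{5/2})$, so Lemmas 11 and 12 apply throughout. This takes $O(\sqrt\tau\log^*N)=O(\tau)$ time and leaves at most $N/\tau^2$ live vertices. Compact them into $[2N/\tau^2]$.

Now apply Lemma 12 once more, with $\nu'=2N/\tau^2$, $\sigma=N$ and $s=4N/\tau$. Let $\mathcal A$ consist of $r$ mating steps, where $r=O(\log B)=O(\tau)$ is chosen so that $(47/48)^rN\le\nu/4$. Each call takes $O(\tau)$ time and $O(rs)=O(N)$ work. Since $\Lambda\le\nu/4$, at most $\nu/2$ live vertices remain. Compact them into $[\nu]$.

In total we performed $O(\tau)$ successive mating steps. Each contracts trees whose paths have at most 5 vertices. So each multiplies the maximum number of vertices on a path of the accumulated forest by at most 5. Paths in $F_0$ therefore have $5^{O(\tau)}$ vertices, which is $\kappa^{O(1)}$ by (2). ∎

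## 8. Proof of Theorem 1

**Components and a spanning forest.** In the dense case, let $F_0=\emptyset$ and $G_1=G$. In the sparse case, apply Proposition 13 and let $G_1$ be the live part of $G/F_0$. By (2), this takes $O(\log\kappa)$ time. In either case, pad the vertex set to $[\nu]$ with isolated vertices.

Contraction does not increase distances, so the components of $G_1$ have diameter at most $d$. Proposition 10 gives a small subgraph $G_2$ with the same components, each of diameter at most $d\kappa^{O(1)}$. Proposition 9 finds these components, and a rooted spanning forest $F_1$ of $G_2$, in $O(\log(d+1)+\log\kappa)$ time.

Every vertex of $G$ takes the label of its representative in $G_1$. Components that were set aside are labeled by their own representatives, in a separate range of labels.

The set $F=F_0\cup F_1$ is a spanning forest of $G$. A path in $F$ visits $((d+1)\kappa)^{O(1)}$ components of $F_0$, and has $\kappa^{O(1)}$ vertices in each. So every tree of $F$ has diameter $((d+1)\kappa)^{O(1)}$. In the dense case $F=F_1$ is already rooted.

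**Rooting in the sparse case.** We contract again, this time with $F$ itself as the input graph. In a contracted forest, the number of non-loop edges is at most the number of live vertices. So a constant number of mating steps, followed by compaction of the live vertices and the non-loop edges, halves the size.

Do this $\log\tau$ times, reaching size $N/\tau$. Then perform $O(\tau)$ mating steps and compact to size $\nu$. All of this takes $O(\log\tau\log^*N+\tau)=O(\log\kappa)$ time and $O(N)$ work. Store the arrays of every step.

The resulting forest is small and has diameter $((d+1)\kappa)^{O(1)}$. Its only spanning forest is itself, so Proposition 9 directs its edges from child to parent within the required bounds. Vertices that were set aside are roots.

Now undo the steps in reverse order. To undo a compaction, copy the edge directions back.

To undo a mating step, note that in a forest the edges turned into loops by the step are exactly the attachment edges. All other non-loop edges already have directions, and at most one of them points out of any given attachment tree. Direct every attachment edge from $v$ to $p(v)$. If an edge points out of the tree from its vertex $x$, reverse the at most two attachment edges between $x$ and the root of that tree.

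Every vertex again has at most one outgoing edge, so the forest is rooted. Undoing a step takes constant time and work linear in the size at that step. At the end, $F$ is rooted, and its depth is at most its diameter.

**Totals.** The algorithm takes $O(\log(d+1)+\log\kappa)$ time and $O(N)=O(m+n)$ work. The work bounds include initializing every array, so the space is also $O(m+n)$. A union bound over all the w.h.p. events gives success probability at least $1-(m+n)^{-c}$. ∎
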